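\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ha}{\mathbb H}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\Lob}{\mathrm L}
\newcommand{\cF}{{\mathcal F}_\vartheta}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cA}{{\mathcal A}_\vartheta}
\newcommand{\cC}{{\mathcal C}_\vartheta}
\newcommand{\cK}{{\mathcal K}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{Global variational principles for discrete $\vartheta$-conformal maps}
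\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\"ucking's discrete $\vartheta$-conformal maps join conformally equivalent
triangulations ($\vartheta=0$) to circle patterns ($\vartheta=\pi/2$). They are
known to maximize a locally defined functional $\cF$. We express $\cF$ on its
whole domain by dilogarithms and show that it has at most one critical point.
This point is the global maximizer if certain $\vartheta$-angles of the image
are non-negative. The condition is sharp, and for $0<\vartheta<\pi/2$ there is
in general no concave extension of $\cF$. We then give another explicit
functional, concave on a convex polyhedron, whose unique global maximizer is the
$\vartheta$-conformal map, for every $\vartheta$ and without any condition on
the triangles. Finally, we prove that for $\vartheta<\pi/2$ every
$\vartheta$-conformal map of a doubly periodic triangulation of the plane is a
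generalized Doyle spiral.
\end{abstract}

\maketitle

\section{Introduction}

Many conformal maps of classical function theory are found as solutions of
extremal problems. Two nonlinear discretizations of conformality share this
feature. For circle patterns one fixes the arguments of the cross-ratios $q$ of
adjacent triangles, and variational principles go back to Colin de
Verdi\`ere~\cite{CdV}, Rivin~\cite{Ri}, and Bobenko and Springborn~\cite{BS}.
For the conformally equivalent triangulations of Luo~\cite{Luo} one fixes the
absolute values $|q|$. Here Bobenko, Pinkall and Springborn~\cite{BPS} gave an
explicit functional together with a convex extension, and Gu, Luo, Sun and
Wu~\cite{GLSW} obtained a uniformization theorem by admitting edge flips. In
both theories, global convexity yields uniqueness and a method of computation.

B\"ucking~\cite{Bu} connected the two notions by fixing
$\re(\ee^{-\ii\vartheta}\log q)$ for a parameter $\vartheta\in[0,\pi/2]$. She
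proved in~\cite[Theorem~5.1]{Bu} that the resulting discrete
$\vartheta$-conformal maps are the maximizers of a locally concave functional
$\cF$. This functional is obtained by integrating a closed $1$-form near a
solution, so that maximality and uniqueness are local statements. She asked for
an explicit formula, and for a framework containing the known functionals for
$\vartheta=0$ and $\vartheta=\pi/2$.

Our main result, Theorem~\ref{theomain}, makes the variational principle global
for all $\vartheta$. We give a formula for $\cF$ and show that, for given
boundary data, it has at most one critical point on its whole domain. The two
known cases suggest that this point should be the global maximizer and that
$\cF$ should have a concave extension. We show that both statements are false for every
$0<\vartheta<\pi/2$. Global maximality holds if the $\vartheta$-angles of the
image triangles, defined in Section~\ref{secDef}, are non-negative, and on
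triangular lattices this condition is also necessary. Nevertheless, an
unconditional concave principle exists. It uses a single functional $\cG$ which
does not depend on $\vartheta$. The parameter only selects a convex polyhedron.
On this polyhedron $\cG$ is concave, and maximizing it either produces the
$\vartheta$-conformal map or shows that there is none. The construction follows
the idea of the self-dual principles of Brezis and Ekeland~\cite{BE} and
Ghoussoub~\cite{Gh}.

In Section~\ref{secEntire} we extend the uniqueness statement to maps of the
whole plane. B\"ucking~\cite{Bu} showed that an entire $\vartheta$-conformal map
of a triangular lattice is a generalized Doyle spiral if it is conformally
symmetric. Hua and Zhou recently proved Doyle's conjecture for circle
packings~\cite{HZ1} and its analogue for $\vartheta=0$ on triangular
lattices~\cite{HZ2}, which had been conjectured in~\cite{WGS}. We prove the
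corresponding statement for all $\vartheta<\pi/2$ and all doubly periodic
triangulations. It fails for $\vartheta=\pi/2$. No Delaunay condition is assumed
anywhere in this article.

\section{Definitions and basic properties}\label{secDef}

Let $T$ be a triangulation immersed in $\C$, with vertices $V$, edges $E$ and
non-degenerate, counterclockwise oriented triangles. We assume that $T$ is
either a finite triangulated disc or a locally finite triangulation of $\C$. A
\emph{discrete immersion} $F$ is a piecewise linear map, $v_j\mapsto z_j\in\C$,
whose image triangles are non-degenerate and counterclockwise oriented and have
angle sum $2\pi$ at each interior vertex. Similarities are maps $z\mapsto az+b$
with $a\ne0$.

Within a triangle we label the corners counterclockwise by $k=1,2,3$ (mod $3$),
and each side carries the label of the opposite corner. To the corner $k$ we
associate
\begin{equation}\label{eqZ}
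 Z_k=\log\frac{z_{k+2}-z_k}{z_{k+1}-z_k},\qquad
 \alpha_k=\im Z_k,\qquad
 \beta_k+\ii\gamma_k=\ee^{-\ii\vartheta}Z_k,
\end{equation}
where $\alpha_k\in(0,\pi)$ is the angle at $z_k$ and $\beta_k,\gamma_k$ are
real. We call $\beta_k=\cos\vartheta\,\re Z_k+\sin\vartheta\,\alpha_k$ the
\emph{$\vartheta$-angle} of the corner. As $Z_1+Z_2+Z_3=\ii\pi$, the
$\vartheta$-angles of a triangle add up to $\pi\sin\vartheta$. For an edge $e$
let $c_e$ be the sum of the one or two $\vartheta$-angles opposite to $e$.
Quantities which belong to $T$ itself carry the superscript $0$.

At an interior edge, the logarithm of the cross-ratio $q(e)$ used in~\cite{Bu}
is the sum of the two opposite values of $Z$. Thus
$c_e=\re(\ee^{-\ii\vartheta}\log q(e))$, and B\"ucking's definition reads as
follows.

\begin{definition}
A discrete immersion is \emph{$\vartheta$-conformal} if $c_e=c_e^0$ for all
interior edges.
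\end{definition}

For an arbitrary $D\in\C^E$ we write
\begin{equation}\label{eqD}
 D=\rho+\ii\chi=\ee^{\ii\vartheta}(\nu+\ii\omega),\qquad
 Z_k(D)=Z_k^0+D_{k+1}-D_{k+2},
\end{equation}
with $\rho,\chi,\nu,\omega\in\R^E$. From $Z_k(D)$ we define
$\alpha_k,\beta_k,\gamma_k$ and $c_e$ as above. These are real affine functions
of $D$. The variables $\omega$ and $\nu$ are those of~\cite{Bu}, where the next
lemma is implicit.

\begin{lemma}\label{lemD}
\begin{enumerate}[(i)]
\item For each discrete immersion there is $D\in\C^E$, unique up to an additive
constant, such that $Z(D)$ is given by~\eqref{eqZ}. We call $D$ its
\emph{logarithmic derivative}. Conversely, if each triple $Z(D)$ belongs to a
non-degenerate counterclockwise triangle, then $D$ is the logarithmic derivative
of a discrete immersion, which is unique up to similarity.
\item We have $c_e(D)=c_e^0$ for all interior edges if and only if there is
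$u\in\R^V$ with $\nu_e=u_i+u_j$ for all $e=[v_i,v_j]$. In this case
\begin{equation}\label{equ}
 \beta_k-\beta_k^0=u_{k+2}-u_{k+1}.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The numbers $Z_k-Z_k^0$ add up to zero in each triangle and around each
interior vertex. Since $T$ is simply connected, they are the differences of a
function $D$ on the edges. Conversely, the vectors $\ee^{D_e}(v_j-v_i)$ add up
to zero around each triangle, so they can be integrated to
\begin{equation}\label{eqz}
 z_j-z_i=\ee^{D_e}(v_j-v_i),\qquad e=[v_i,v_j].
\end{equation}
By~\eqref{eqD} the angle sums at interior vertices are those of $T$.

(ii) In a single triangle the equations $\nu_k=u_{k+1}+u_{k+2}$ have a unique
solution, and it satisfies~\eqref{equ}. The two triangles at $e=[v_i,v_j]$
always give the same sum $u_i+u_j$. They give the same difference $u_j-u_i$
exactly if $c_e=c_e^0$.
\end{proof}

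Let $\delta$ denote the difference of the quantities belonging to two vectors
$D'$ and $D$. For each triangle $\Delta$ put
$A_\Delta=\im(\overline{\delta Z_1}\,\delta Z_2)$. This number is invariant
under cyclic relabelling, because $\sum_k\delta Z_k=0$. It also does not change
if all $\delta Z_k$ are multiplied by $\ee^{-\ii\vartheta}$.
Inserting~\eqref{eqD}, we obtain the identity on which the article rests:
\begin{equation}\label{eqA}
 A_\Delta=\sum_{k}\delta\alpha_k\,\delta\rho_k
 =\delta\beta_1\,\delta\gamma_2-\delta\beta_2\,\delta\gamma_1
 =-\sum_{k}\delta\beta_k\,\delta\omega_k .
\end{equation}

\section{Trigonometry of $\vartheta$-angles}\label{secTrig}

Up to similarity, a triangle is described by its \emph{shape}
$\zeta=(z_3-z_1)/(z_2-z_1)$ in the upper half-plane $\Ha$. We have
\[
 Z_1=\log\zeta,\qquad Z_2=-\log(1-\zeta),\qquad Z_3=\log(1-1/\zeta).
\]
These functions extend continuously to $\Ha^*=(\Ha\cup\R)\setminus\{0,1\}$, and
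holomorphically to a neighborhood of each point of $\Ha^*$. They are injective
on $\Ha^*$ and have non-zero derivatives. Real shapes describe \emph{flat}
triangles, which have the angle $\pi$ at the middle vertex and two angles $0$.
For $\zeta,\zeta'\in\Ha^*$ let
$A(\zeta,\zeta')=\im(\overline{\delta Z_1}\,\delta Z_2)$.

\begin{lemma}\label{lemMono}
We have $A(\zeta,\zeta')\ge0$, with equality if and only if the two triangles
have the same angles. The maps $\zeta\mapsto(\beta_1,\beta_2)$ and
$\zeta\mapsto(\gamma_1,\gamma_2)$ are real analytic diffeomorphisms from $\Ha$
onto open subsets of $\R^2$.
\end{lemma}
\begin{proof}
If the angles agree, then the $\delta Z_k$ are real and $A=0$. Otherwise we
relabel so that $\alpha_1\ne\alpha_1'$ and argue as in the Noshiro--Warschawski
criterion. The open segment from $Z_1$ to $Z_1'$ lies in the strip
$0<\im Z_1<\pi$, where $dZ_2/dZ_1=\zeta/(1-\zeta)\in\Ha$. Integration along the
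segment gives $\kappa:=\delta Z_2/\delta Z_1\in\Ha$, so
$A=|\delta Z_1|^2\im\kappa>0$.

Since $A=\delta\beta_1\delta\gamma_2-\delta\beta_2\delta\gamma_1$, both maps
are injective on $\Ha$. Their differentials are invertible because $dZ_2/dZ_1$
is not real.
\end{proof}

By~\eqref{eqA}, the inequality $A\ge0$ is the known monotonicity of the angles
with respect to the logarithmic side lengths, see~\cite[Section~4.2]{BPS}. The
point is that one inequality serves for all $\vartheta$. We denote the image of
$\zeta\mapsto(\gamma_1,\gamma_2)$ by $\Omega_\vartheta$.

Let $\Li_2(\zeta)=-\int_0^\zeta\log(1-t)\,dt/t$ be the dilogarithm on $\Ha$,
extended continuously to $\Ha^*$. For $b\in\R^3$ with
$b_1+b_2+b_3=\pi\sin\vartheta$ define
\begin{equation}\label{eqf}
 f_b(\zeta)=\im\bigl(\ee^{-2\ii\vartheta}\Li_2(\zeta)\bigr)
 -\beta_1\gamma_2+b_1\gamma_2-b_2\gamma_1 .
\end{equation}
As $d\Li_2=Z_2\,dZ_1$, the first term has the differential
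$\beta_2\,d\gamma_1+\gamma_2\,d\beta_1$. Hence
\begin{equation}\label{eqdf}
 df_b=(\beta_2-b_2)\,d\gamma_1-(\beta_1-b_1)\,d\gamma_2 .
\end{equation}
The right hand side is invariant under cyclic relabelling, so a relabelling
changes $f_b$ only by a constant.

\begin{lemma}\label{lemMax}
Let $0<\vartheta\le\pi/2$ and let $b$ be the triple of $\vartheta$-angles of
$w\in\Ha$. If all $b_k\ge0$, then $f_b(\zeta)<f_b(w)$ for all
$\zeta\in\Ha\setminus\{w\}$. If some $b_k<0$, then $f_b$ is unbounded from above.
\end{lemma}
\begin{proof}
By~\eqref{eqdf} and Lemma~\ref{lemMono}, the only critical point of $f_b$ in
$\Ha$ is $w$. For $\zeta\to0$ in $\Ha^*$ we have $Z_2=O(|\zeta|)$, and therefore
\[
 f_b=-b_2\gamma_1+o(1),\qquad
 \gamma_1=\cos\vartheta\,\alpha_1-\sin\vartheta\log|\zeta|\to+\infty .
\]
Relabelling permutes the points $0,1,\infty$ cyclically. This proves the second
claim.

Assume next that all $b_k>0$. Then $f_b\to-\infty$ at $0,1,\infty$, so $f_b$
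attains its maximum on $\Ha^*$. Suppose that this happens at a real point $x$.
The function $f_b$ extends analytically to a neighborhood of $x$, and
\[
 df_b=\im(\ee^{-\ii\vartheta}P\,d\zeta),\qquad
 P=\frac{\beta_2-b_2}{\zeta}-\frac{\beta_1-b_1}{1-\zeta}.
\]
The derivative along the real axis is $-\sin\vartheta\,P(x)$, so $P(x)=0$. Thus
$\beta_2-b_2=\mu x$ and $\beta_1-b_1=\mu(1-x)$ at $x$, for some $\mu\in\R$. We
have $\mu\ne0$, because $A(w,x)>0$. At a real point both $d\beta_2/x$ and
$d\beta_1/(1-x)$ are equal to $\re(\ee^{-\ii\vartheta}d\zeta)/(x(1-x))$. It
follows that $dP=-\mu\,d\zeta/(x(1-x))$ at $x$, and
\[
 f_b(x+h)=f_b(x)-\frac{\mu}{2x(1-x)}\im(\ee^{-\ii\vartheta}h^2)+O(|h|^3).
\]
The quadratic term takes both signs for $h\in\Ha$, which is a contradiction. So
the maximum is attained in $\Ha$, and hence at $w$.

If only $b_k\ge0$ is known, then $w$ is a limit of shapes with positive
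$\vartheta$-angles, by Lemma~\ref{lemMono} and since $\sum b_k>0$. This gives
$f_b\le f_b(w)$. Any point of $\Ha$ where equality holds is critical, and thus
equal to $w$.
\end{proof}

\section{Global variational principles for discrete $\vartheta$-conformal
maps}\label{secVari}

In this section $T$ is finite. Choose any set $B$ of boundary edges. We
prescribe numbers $\bar\omega_e$ for $e\in B$ and $\bar c_e$ for the other
boundary edges, and we put $\bar c_e=c_e^0$ for interior edges. A
\emph{solution} is a discrete immersion which has a logarithmic derivative with
\begin{equation}\label{eqBVP}
 c_e=\bar c_e\quad(e\notin B),\qquad \omega_e=\bar\omega_e\quad(e\in B).
\end{equation}
Solutions are $\vartheta$-conformal, and every $\vartheta$-conformal map is a
solution for its own boundary data. If $B$ is the whole boundary, the free
variables are the $\omega_e$ on interior edges, as in the $1$-form of~\cite{Bu}.
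By~\eqref{equ}, the case $B=\emptyset$ amounts to prescribing $u$ at the boundary
vertices.

The following theorem collects Theorems~\ref{theoF}--\ref{theoG}. Uniqueness of
$\omega$ or $D$ is always meant up to an additive constant.

\begin{theorem}\label{theomain}
Let $\vartheta\in[0,\pi/2]$ and let boundary data be given.
\begin{enumerate}[(i)]
\item There is at most one solution up to similarity. Solutions correspond
exactly to the critical points of the explicit functional $\cF$
in~\eqref{eqF} on its whole domain $\cA$.
\item If $\vartheta>0$ and all $\vartheta$-angles of the solution are
non-negative, then it is the unique global maximizer of $\cF$. For every
$0<\vartheta<\pi/2$ this fails in general without the sign condition.
\item The explicit functional $\cG$ in~\eqref{eqG} is concave on the convex
polyhedron $\cC$. If a solution exists, it is the unique global maximizer of
$\cG$ on $\cC$. Conversely, every maximizer with positive angles $\alpha_k$ is a
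solution.
\end{enumerate}
\end{theorem}

If $D$ and $D'$ both satisfy~\eqref{eqBVP}, then~\eqref{eqA} gives
\begin{equation}\label{eqIso}
 \sum_\Delta A_\Delta=-\sum_{e\in E}\delta c_e\,\delta\omega_e=0 .
\end{equation}
Here $D$ and $D'$ need not come from immersions.

\subsection{An explicit formula for $\cF$}

Let $\cA$ be the set of all $\omega\in\R^E$ with $\omega=\bar\omega$ on $B$ such
that in each triangle
\[
 (\gamma_1,\gamma_2)=(\gamma_1^0+\omega_2-\omega_3,\
 \gamma_2^0+\omega_3-\omega_1)\in\Omega_\vartheta .
\]
This set is open in the free variables, and it consists of all $\omega$ for which
every triangle can be realized. By Lemma~\ref{lemMono} each triangle then has a
unique shape $\zeta_\Delta(\omega)\in\Ha$. With $\beta^0(\Delta)$ the triple of
$\vartheta$-angles of $\Delta$ in $T$, we define
\begin{equation}\label{eqF}
 \cF(\omega)=\sum_\Delta f_{\beta^0(\Delta)}\bigl(\zeta_\Delta(\omega)\bigr)
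 +\sum_{e\notin B}(c_e^0-\bar c_e)\,\omega_e .
\end{equation}
Only boundary edges contribute to the second sum.

\begin{theorem}\label{theoF}
Let $c_e(\omega)$ be computed from the shapes $\zeta_\Delta(\omega)$. Then
\begin{equation}\label{eqdF}
 d\cF=\sum_{e\notin B}\bigl(c_e(\omega)-\bar c_e\bigr)\,d\omega_e
 \qquad\text{on }\cA.
\end{equation}
The critical points of $\cF$ are the vectors $\omega$ of the solutions, and any
two solutions differ by a similarity.
\end{theorem}

If $B$ is the whole boundary, \eqref{eqdF} is the form $\Xi_\vartheta$
of~\cite[Section~5.4]{Bu}. So~\eqref{eqF} is B\"ucking's functional.

\begin{proof}
By~\eqref{eqdf} we have $df_b=\sum_k(\beta_k-b_k)\,d\omega_k$, which
gives~\eqref{eqdF}. In particular, solutions yield critical points. Conversely,
let $\omega$ be critical. Assign $\beta_k-\beta_k^0$ to the counterclockwise
oriented side $k$ of each triangle. This is a well-defined $1$-form on the edges
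because $c_e(\omega)=c_e^0$ at interior edges, and it is closed. So~\eqref{equ}
holds for some $u\in\R^V$. For $D_e=\ee^{\ii\vartheta}(u_i+u_j+\ii\omega_e)$ the
triples $Z(D)$ are those of the shapes $\zeta_\Delta(\omega)$. By
Lemma~\ref{lemD}, $D$ belongs to a solution.

For two solutions all terms $A_\Delta$ in~\eqref{eqIso} are non-negative by
Lemma~\ref{lemMono}. Hence they vanish, and all shapes agree.
\end{proof}

\subsection{When is the critical point a global maximizer?}

\begin{theorem}\label{theoMax}
Let $0<\vartheta\le\pi/2$.
\begin{enumerate}[(i)]
\item If all $\vartheta$-angles of a solution are non-negative, then its vector
$\omega^*$ is the unique maximizer of $\cF$ on $\cA$.
\item Let $T$ be a part of a triangular lattice which contains, in each of the
three directions, an edge with two interior endpoints. Take the boundary data of
the identity, for any $B$. If one $\vartheta$-angle of the lattice is negative,
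then $\cF$ is unbounded from above and has no concave extension to a convex set.
Such lattices, even with acute triangles, exist for every $\vartheta<\pi/2$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Let $\beta^*$ be the $\vartheta$-angles of the solution. In each triangle,
$f_{\beta^0}-f_{\beta^*}$ equals $\sum_k(\beta_k^*-\beta_k^0)\omega_k$ up to a
constant. The sum of these terms cancels the second sum in~\eqref{eqF}, apart
from the fixed variables on $B$. Thus
$\cF=\sum_\Delta f_{\beta^*(\Delta)}(\zeta_\Delta)+\text{const}$ on $\cA$, and
Lemma~\ref{lemMax} applies to each summand.

(ii) Choose an edge $e$ with interior endpoints and $c_e^0<0$. Move its
endpoints symmetrically towards its midpoint, so that $e$ is scaled by
$t\in(0,1]$, and keep all other vertices fixed. The vertex stars of a lattice
are convex, so this gives discrete immersions. Choose their logarithmic
derivatives $D(t)$ continuously, with~\eqref{eqz} and $D(1)=0$. They vanish on
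the boundary, so $\omega(t)\in\cA$.

We have $D_e=\log t$, hence $\omega_e=-\sin\vartheta\log t$, while all other
components of $D$ are smooth on $[0,1]$. Consequently all $Z_k$ are
$O(1+|\log t|)$. At the two corners opposite to $e$ they are $O(t)$.
Now~\eqref{eqdF} yields
\[
 \frac{d}{dt}\cF(\omega(t))=\frac{c_e^0\sin\vartheta}{t}+O(1+|\log t|),
\]
so $\cF(\omega(t))\to+\infty$ as $t\to0$. A concave extension would be bounded
by its value at the critical point $\omega=0$. Finally, if $|1-\zeta|=1$ and
$|\zeta|$ is small, then the triangle is acute and
$\beta_1=\cos\vartheta\log|\zeta|+\sin\vartheta\,\alpha_1<0$.
\end{proof}

\subsection{A globally concave functional}

Let $\Lob(x)=-\int_0^x\log|2\sin t|\,dt$ be the Lobachevsky function. On the
simplex $\Sigma=\{\alpha\in\R^3:\alpha_k\ge0,\ \sum\alpha_k=\pi\}$ the function
$\sum_k\Lob(\alpha_k)$ is continuous, strictly concave in the interior, and zero
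on the boundary~\cite{Ri}. For $\lambda\in\R^3$ put
\begin{equation}\label{eqV}
 \hat V(\lambda)=\max_{\alpha\in\Sigma}\
 \sum_k\bigl(\alpha_k\lambda_k+\Lob(\alpha_k)\bigr).
\end{equation}
The maximum is attained at a unique point $\hat\alpha(\lambda)$. Indeed, the
equation for an interior critical point is the law of sines. So if there is a
non-degenerate triangle with sides $\ee^{\lambda_k}$, then $\hat\alpha(\lambda)$
consists of its angles. Otherwise the maximum lies on the boundary of $\Sigma$,
at the vertex which assigns $\pi$ to the largest $\lambda_k$. Thus $\hat V$ is
the explicit convex function of~\cite[Section~4.2]{BPS}.

For $D\in\C^E$ and $e=[v_i,v_j]$ let $\lambda_e=\log|v_j-v_i|+\rho_e$, so that
$Z_k(D)=\lambda_{k+1}-\lambda_{k+2}+\ii\alpha_k$. We do not require that the
angles $\alpha_k$ fit the lengths $\ee^{\lambda_k}$. Define
\[
 \cC=\{D\in\C^E:\ \eqref{eqBVP}\text{ holds and all }\alpha_k(D)\ge0\},
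\]
\begin{equation}\label{eqG}
 \cG(D)=\sum_\Delta\Bigl(\sum_k\bigl(\alpha_k\lambda_k+\Lob(\alpha_k)\bigr)
 -\hat V(\lambda_1,\lambda_2,\lambda_3)\Bigr).
\end{equation}
By Lemma~\ref{lemD}, the convex polyhedron $\cC$ is parametrized by the vertex
variables $u$ together with the edge variables $\omega$.

\begin{theorem}\label{theoG}
For every $\vartheta\in[0,\pi/2]$ the functional $\cG$ is concave on $\cC$.
Assume that all $\alpha_k$ are positive at some point of $\cC$, as is the case
if a solution exists. Then $\cG$ attains its maximum on $\cC$, the maximum is
$0$, and all maximizers have the same angles. If these angles are positive, the
maximizer is unique and is the logarithmic derivative of the solution. Otherwise
there is no solution.
\end{theorem}
\begin{proof}
We regard $\alpha$ and $\lambda$ as vectors with one entry for each corner. Fix
$D^*\in\cC$. By~\eqref{eqA} and~\eqref{eqIso}, every $D$ with~\eqref{eqBVP}
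satisfies
\begin{equation}\label{eqOrth}
 \langle\alpha-\alpha^*,\lambda-\lambda^*\rangle=0 .
\end{equation}
So the quadratic term $\langle\alpha,\lambda\rangle$ in~\eqref{eqG} is affine on
$\cC$. The other terms are concave, and hence so is $\cG$.

By~\eqref{eqV} we have $\cG\le0$, with equality exactly if
$\alpha=\hat\alpha(\lambda)$ in every triangle. By Lemma~\ref{lemD}, the zeros
of $\cG$ in $\cC$ with positive angles are therefore exactly the solutions. For
two zeros $D,D'$ we have in each triangle
$\hat V(\lambda')\ge\hat V(\lambda)+\sum_k\alpha_k\,\delta\lambda_k$, with
equality only if $\alpha=\alpha'$. Adding the symmetric inequality gives
$A_\Delta\ge0$, with equality only if $\alpha=\alpha'$. By~\eqref{eqIso} all
zeros have the same angles. It remains to prove that a zero exists if
$\alpha^*>0$.

Let $T$ have $n$ triangles and $m$ boundary edges. Let $X$ be the
$2n$-dimensional space of vectors on the corners with sum zero in each triangle.
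To each $D$ with~\eqref{eqBVP} we associate $(x,y)\in X\times X$, where $x$ is
the orthogonal projection of $\lambda-\lambda^*$ and $y=\alpha-\alpha^*$. These
pairs form a linear subspace $U$. We claim that
\begin{equation}\label{eqU}
 U^\perp=\{(y,x):(x,y)\in U\}.
\end{equation}
Polarization of~\eqref{eqOrth} gives the inclusion $\supset$, so it suffices to
show $\dim U\ge2n$. The linear map $D-D^*\mapsto(x,y)$ is defined on all of
$\C^E$, and its kernel consists of the complex constants. Up to such a constant,
the admissible differences $D-D^*$ are given by those
$(\delta u,\delta\omega)\in\R^V\times\R^E$ for which $\delta u$ takes equal values
at the ends of each boundary edge outside $B$, and $\delta\omega$ is constant on
$B$. These are at most $m-1$ independent conditions, also if $B=\emptyset$.
From $|V|-|E|+n=1$ and $3n=2|E|-m$ we obtain
\[
 \dim U\ge|V|+|E|-(m-1)-2=2n .
\]

Now consider the convex function
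$g(x)=\sum_\Delta\hat V(\lambda^*+x)-\langle\alpha^*,x\rangle$ on $X$.
By~\eqref{eqV} its Legendre transform is
\[
 g^*(y)=-\sum\Lob(\alpha^*_k+y_k)-\langle\alpha^*+y,\lambda^*\rangle
\]
if $\alpha^*+y\ge0$, and $+\infty$ otherwise. Put $H(x,y)=g(x)+g^*(y)$. A
summand of~\eqref{eqG} does not change if a constant is added to its triple
$\lambda$. Together with~\eqref{eqOrth} this shows that $H=-\cG$ at the points of
$U$ coming from $\cC$, while $H=+\infty$ on the rest of $U$.

The closed convex function $H$ is non-negative on $U$ and, as $\alpha^*>0$,
finite near the origin of $X\times X$. Under these conditions Fenchel's duality
theorem~\cite[Theorem~31.1]{Ro} states that
$\inf_UH=-\min_{U^\perp}H^*$, where the minimum is attained. But
$H^*(y,x)=H(x,y)$, so~\eqref{eqU} turns this into $\inf_UH=-\min_UH$. Hence $H$
attains the value $0$ on $U$.
\end{proof}

If $\vartheta<\pi/2$ and $u$ is prescribed at the boundary vertices, the
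assumption of Theorem~\ref{theoG} always holds: extend $u$ arbitrarily and take
$\omega=-\tan\vartheta\,\nu$, so that $\alpha=\alpha^0$.

Eliminating $u$ gives a concave principle in the original variables $\omega$.

\begin{corollary}
If a solution exists, its vector $\omega$ is the unique maximizer of the concave
function
$\omega\mapsto\max\{\cG(D):D\in\cC,\ \im(\ee^{-\ii\vartheta}D)=\omega\}$,
which is defined on a convex polyhedron in $\R^E$.
\end{corollary}
\begin{proof}
Since $\hat V(\lambda)\ge\pi\max_k\lambda_k$ and $\alpha^*>0$, the function $H$
has compact sublevel sets. So the inner maximum is attained. Partial
maximization preserves concavity, and Theorem~\ref{theoG} applies.
\end{proof}

\subsection{Comparison with the cases $\vartheta=0$ and $\vartheta=\pi/2$}

For $\vartheta=0$ the first two terms of~\eqref{eqf} form the Bloch--Wigner
dilogarithm, which equals $\sum_k\Lob(\alpha_k)$. For $\vartheta=\pi/2$ they
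equal $\pi\lambda_3-\hat V(\lambda)$. So~\eqref{eqF} contains the functionals
of~\cite[Section~4.3 and Appendix~C]{BPS}. In these two cases one of
$\alpha,\lambda$ depends only on $u$ and the other only on $\omega$. Then $\cG$
splits on $\cC$, up to affine terms, into the classical vertex functional and
the classical edge functional. For intermediate $\vartheta$ the two sets of
variables are coupled.

\section{Entire $\vartheta$-conformal maps and generalized Doyle
spirals}\label{secEntire}

Let now $T$ be a triangulation of $\C$ which is invariant under a lattice
$\Lambda\cong\Z^2$ of translations. We call a discrete immersion $F$ a
\emph{generalized Doyle spiral} if for each $\tau\in\Lambda$ there is a
similarity $M_\tau$ with $F(\cdot+\tau)=M_\tau\circ F$. Equivalently, the
function $Z$ on the corners is $\Lambda$-periodic.

\begin{theorem}\label{theoEntire}
For $0\le\vartheta<\pi/2$, every discrete $\vartheta$-conformal map on $T$ is a
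generalized Doyle spiral.
\end{theorem}

\begin{remark}
The range of $\vartheta$ is optimal. Schramm~\cite{Sch} constructed an entire
orthogonal circle pattern on the square grid with radii $\ee^{mn}$,
$(m,n)\in\Z^2$. Its intersection points define a $\frac\pi2$-conformal map of
the lattice of right isosceles triangles which is not a spiral.
\end{remark}

As in~\cite{WGS,HZ2}, we compare a map with its translates. Deducing the result
from a contraction inequality and an energy estimate is the scheme of Hua and
Zhou~\cite{HZ2}. Their proof of the contraction uses the formula for vertex
scaling and the symmetry of the lattice. We obtain it from a study of completely
flat limits. Throughout, $\vartheta<\pi/2$, and constants may depend on $T$,
$\vartheta$ and a fixed period $\tau$.

\subsection{Compactness and flat limits}

The first lemma extends the ratio lemma~\cite[Lemma~3.3]{LSW} for $\vartheta=0$.

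\begin{lemma}\label{lemRing}
There is a constant $C$ with $|Z_k|\le C$ for all corners and all
$\vartheta$-conformal maps on $T$.
\end{lemma}
\begin{proof}
By~\eqref{equ}, any two corners $j,k$ of a triangle satisfy
\begin{equation}\label{eqTrop}
 \cos\vartheta\,(\lambda_j-\lambda_k)=u_k-u_j+O(1).
\end{equation}
The triangle inequality gives
$\lambda_k\le\max(\lambda_{k+1},\lambda_{k+2})+\log2$, and hence
$u_k\ge\min(u_{k+1},u_{k+2})-C_1$. Let $v_0$ be a vertex with neighbors
$v_1,\dots,v_d$ in cyclic order, and let $u_0-u_1=M>dC_1$. If $u_0-u_j>C_1$, the
last inequality forces $u_{j+1}\le u_j+C_1$. By induction $u_0-u_j\ge M-dC_1$ for
all $j$. By~\eqref{eqTrop}, all angles at $v_0$ then tend to zero uniformly as
$M\to\infty$. Their sum is $2\pi$, so $M$ is bounded. Another application
of~\eqref{eqTrop} bounds $\re Z_k$.
\end{proof}

So all shapes lie in a compact subset of $\Ha^*$. Let $\cK$ be the closure,
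under pointwise convergence, of the set of functions $Z$ of all
$\vartheta$-conformal maps on $T$. It is compact and invariant under $\Lambda$.
Its elements may contain flat triangles, but they still have angle sums $2\pi$
and satisfy $c_e=c_e^0$. The proof of Lemma~\ref{lemD} provides them with $D$,
$u$ and a vertex map $z$ satisfying~\eqref{eqz}.

For $Z,Z'\in\cK$ put $\varphi=u'-u$ and $\psi=\chi'-\chi$. As
$\alpha=\sin\vartheta\,\beta+\cos\vartheta\,\gamma$, equations~\eqref{eqD},
\eqref{equ} and~\eqref{eqA} give
\begin{equation}\label{eqA2}
 \cos\vartheta\,A_\Delta=\delta\beta_1\delta\alpha_2-\delta\beta_2\delta\alpha_1
 =-\sum_k\varphi_k\,\delta\alpha_k=-\sum_k\psi_k\,\delta\beta_k .
\end{equation}
Let $\Delta_e^\pm$ be the two triangles at $e=[v_i,v_j]$. The values of
$\delta\beta$ opposite to $e$ are $\pm d\varphi(e)$, where
$d\varphi(e)=\varphi_j-\varphi_i$ is bounded. So for every finitely supported
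function $\eta$ on the triangles,
\begin{equation}\label{eqCut}
 \cos\vartheta\sum_\Delta\eta(\Delta)A_\Delta\le
 \sum_e|\psi_e|\,|d\varphi(e)|\,|\eta(\Delta_e^+)-\eta(\Delta_e^-)|.
\end{equation}
If $Z'=Z(\cdot+\tau)$, we take $u'=u(\cdot+\tau)$ and $\chi'=\chi(\cdot+\tau)$.
Then $\varphi$ and $\psi$ are bounded, since $u$ and $\chi$ have bounded
increments.

\begin{lemma}\label{lemFlat}
If all triangles of $Z\in\cK$ are flat, then $Z$ is $\Lambda$-periodic and the
edge lengths $|z_j-z_i|$ are unbounded.
\end{lemma}
\begin{proof}
\emph{Step 1: The angles are periodic.} Let $Z'=Z(\cdot+\tau)$. Let $S_0$ be one
triangle, and let $S_{r+1}$ consist of all triangles which share a vertex with
$S_r$. Let $N_r$ count the triangles of $S_r$ with $\delta\alpha\ne0$. On these
triangles $A_\Delta$ has a positive lower bound, by Lemma~\ref{lemMono} and
because both shapes lie in a compact subset of $\R\setminus\{0,1\}$. Sum the
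expression $-\sum\varphi_k\delta\alpha_k$ in~\eqref{eqA2} over $S_{r+1}$. The
vertices of $S_r$ do not contribute, since both angle sums are $2\pi$. Hence
$N_r\le C(N_{r+1}-N_r)$. As $N_r=O(r^2)$, this forces $N_r=0$ for all $r$.

\emph{Step 2: The rotation $\chi$ is not periodic.} By Step~1,
$\sigma(\tau)=\chi_{e+\tau}-\chi_e$ is independent of $e$ and additive in $\tau$.
Suppose that $\sigma=0$, so that $\chi$ is bounded. Apply~\eqref{eqCut} to the
pair $Z^0,Z$, with $\eta$ the indicator function of the triangles meeting a disc
of radius $r$. For this pair all $A_\Delta$ have a positive lower bound, and we
get $r^2=O(r)$. Thus $\sigma\ne0$.

\emph{Step 3: Translations act by M\"obius transformations.} We may assume that
$z$ is real, and we extend it linearly to the triangles. Each vertex is the
middle vertex of some triangle, so $I=z(\C)$ is an open interval. The angles and
the numbers $c_e$ are periodic and $\cos\vartheta\ne0$, so the cross-ratios are
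periodic. Hence $z(v+\tau)=M_\tau(z(v))$ for all $v\in V$, with real M\"obius
transformations $M_\tau$. A pole of $M_\tau$ in $I$ would change the middle
vertex of some triangle, contrary to Step~1. So $M_\tau$ is a homeomorphism of
$I$.

If $I=\R$, all $M_\tau$ are affine and $Z$ is periodic. If moreover
$|M_\tau'|\ne1$ for some $\tau$, the edge lengths are unbounded and we are done.
In all remaining cases there is an increasing homeomorphism $G:I\to\R$ which
conjugates all $M_{2\tau}=M_\tau^2$ to translations. For $I=\R$ take the
identity. Otherwise map $I$ onto $(0,\infty)$ by a M\"obius transformation and
take the logarithm. We show that this contradicts Step~2.

\emph{Step 4: The remaining cases.} Let $y$ be the piecewise linear function with
$y=G\circ z$ on $V$. It has no local extrema, and $y(\cdot+\tau)=y+\ell(\tau)$
for $\tau\in2\Lambda$, with $\ell\ne0$. Adding a small linear function, we make
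$\ell$ rational without changing the order of the values on any edge. Direct
each edge $e$ towards larger $y$. By~\eqref{eqz}, $-\chi_e$ is an argument of
the directed edge in $T$. For two edges of one triangle we have
$|\chi_e-\chi_{e'}|=|\alpha_k-\alpha_k^0|<\pi$.

Recall that the turning angles of a simple polygonal line with period $\tau$ add
up to zero over one period. This is the Umlaufsatz for its image under
$\exp(2\pi\ii\,\cdot/\tau)$. We apply it twice.

First take a level line of $y$ at a level which contains no vertex. It is not
closed, because $y$ has no local extrema. As $\ell$ is rational, it has a period
$\tau_1\in2\Lambda\setminus\{0\}$, and $\ell(\tau_1)=0$. Orient it so that the
edges it crosses point to its left. Its segment from $e$ to $e'$ has a unique
argument $t$ with $-\chi_e-t\in(0,\pi)$. Since $|\chi_e-\chi_{e'}|<\pi$, also
$-\chi_{e'}-t\in(0,\pi)$. Consecutive values of $t$ thus differ by less than
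$\pi$, so their differences are the turning angles. This gives $\sigma(\tau_1)=0$.

Second, every vertex has an outgoing edge and $V/2\Lambda$ is finite. So there
is a directed edge path with a period $\tau_2\in2\Lambda$. It is simple, and
$\ell(\tau_2)>0$. At each of its vertices the image angles on the left add up to
an odd multiple of $\pi$ in $[0,2\pi]$, that is, to $\pi$. By~\eqref{eqD}, the
turning angle in $T$ from an edge $e$ to the next edge $e'$ is therefore
$\chi_e-\chi_{e'}$. This gives $\sigma(\tau_2)=0$. The periods $\tau_1,\tau_2$
are linearly independent, so $\sigma=0$, a contradiction.
\end{proof}

\subsection{Comparison of a map with its translates}

Fix $\tau\in\Lambda$, and let $\varphi$ and $A$ refer to $Z$ and
$Z'=Z(\cdot+\tau)$. Distances between edges and triangles are measured between
their barycenters in $T$.

\begin{lemma}\label{lemContr}
There is $n$ such that for all $\vartheta$-conformal maps on $T$ and all edges
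$e$,
\[
 |d\varphi(e)|\le\tfrac12\max_{\dist(e,e')\le n}|d\varphi(e')|
 +n\max_{\dist(e,\Delta)\le n}\sqrt{A_\Delta}.
\]
\end{lemma}
\begin{proof}
Suppose that for every large $n$ there are a map $Z^{(n)}$ and an edge violating
the inequality. After translations and passing to a subsequence, the edge $e$ is
fixed and $Z^{(n)}\to Z\in\cK$. Put $m_n=|d\varphi^{(n)}(e)|>0$. We may assume
that $d\varphi^{(n)}/m_n\to dh$ for some $h\in\R^V$, where $|dh|\le2$ and
$|dh(e)|=1$. Moreover $A^{(n)}_\Delta/m_n^2\to0$ for each triangle. As $m_n$ is
bounded, $Z$ and $Z(\cdot+\tau)$ have the same angles.

Fix a triangle. Its two limit shapes $\zeta,\zeta'$ are equal, or they are real
and lie in the same component of $\R\setminus\{0,1\}$. Let
$\kappa_n=\delta Z^{(n)}_2/\delta Z^{(n)}_1$, read as $dZ_2/dZ_1$ if the two
shapes coincide. Then $\kappa_n$ converges to the corresponding quotient $\kappa$
for $\zeta,\zeta'$. We have $\kappa\ne0,-1$, because each $Z_k$ is injective with
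non-zero derivative. From $A=|\delta Z_1|^2\im\kappa_n$ and
$\delta\beta_2=\re\kappa_n\,\delta\beta_1-\im\kappa_n\,\delta\gamma_1$ we get,
for the $n$-th map,
\[
 |\delta\beta_2-\re\kappa_n\,\delta\beta_1|^2\le A\,\im\kappa_n,\qquad
 (\delta\beta_1)^2\im\kappa_n\le A .
\]
Dividing by $m_n^2$ and passing to the limit yields
\[
 h_1-h_3=(h_3-h_2)\re\kappa,\qquad (h_3-h_2)\im\kappa=0 .
\]
If $\zeta\in\Ha$, then $\kappa\in\Ha$ and $h$ is constant on the triangle. If
$\zeta$ is real, then $\kappa$ is real, and $h$ is either constant or takes three
different values. Starting from $e$, we conclude that all triangles of $Z$ are
flat.

By Lemma~\ref{lemFlat} we have $\zeta=\zeta'$ everywhere, so
$\kappa=\zeta/(1-\zeta)=(z_1-z_3)/(z_3-z_2)$. Hence $dh$ is a multiple of $dz$ on
each triangle. The factor is the same for adjacent triangles, and it is not
zero. As $|dh|\le2$, the edge lengths of $z$ are bounded. This contradicts
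Lemma~\ref{lemFlat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoEntire}]
Since $d\varphi$ is bounded, iteration of Lemma~\ref{lemContr} gives
\[
 |d\varphi(e)|\le n\sum_{j\ge0}2^{-j}
 \max_{\dist(e,\Delta)\le(j+1)n}\sqrt{A_\Delta}.
\]
With $s=2^{-1/n}$, the Cauchy--Schwarz inequality implies
\begin{equation}\label{eqCoerc}
 |d\varphi(e)|^2\le C\sum_\Delta s^{\dist(e,\Delta)}A_\Delta .
\end{equation}
Let $\eta(p)=\min\{1,\max\{0,2-\log|p|/\log r\}\}$, evaluated at barycenters,
and put
\[
 Y_r=\sum_\Delta\eta(\Delta)^2A_\Delta,\qquad
 \varepsilon_r=\sum_{\Delta,\Delta'}s^{\dist(\Delta,\Delta')}
 \bigl(\eta(\Delta)-\eta(\Delta')\bigr)^2 .
\]
For $|p|\le|p'|$ the difference $|\eta(p)-\eta(p')|$ is at most
$|p-p'|/(\max\{|p|,r\}\log r)$, and it vanishes if $|p|\ge r^2$. Hence
$\varepsilon_r=O(1/\log r)$. Using~\eqref{eqCoerc}, the boundedness of $A$, and
$\eta(\Delta')^2\le2\eta(\Delta)^2+2(\eta(\Delta)-\eta(\Delta'))^2$, we obtain
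\[
 \sum_e\bigl(\eta(\Delta_e^+)+\eta(\Delta_e^-)\bigr)^2|d\varphi(e)|^2
 \le C(Y_r+\varepsilon_r).
\]
Now apply~\eqref{eqCut} to $\eta^2$. As $\psi$ is bounded, the Cauchy--Schwarz
inequality gives $Y_r^2\le C\varepsilon_r(Y_r+\varepsilon_r)$. So $Y_r\to0$ as
$r\to\infty$, and all $A_\Delta$ vanish. By Lemma~\ref{lemMono},
$Z(\cdot+\tau)=Z$.
\end{proof}

On the whole plane, two real numbers thus take the place of the boundary data
in Theorem~\ref{theomain}.

\begin{corollary}
For $0\le\vartheta<\pi/2$, the function $u$ of a $\vartheta$-conformal map on $T$
is the sum of a linear and a periodic function. The linear part determines the
map up to similarity.
\end{corollary}
\begin{proof}
By Theorem~\ref{theoEntire} and~\eqref{equ}, $du$ is periodic. For two maps with
the same linear part, $\varphi$ is periodic. Then the sum of~\eqref{eqA2} over
the triangles of $T/\Lambda$ vanishes, so all $A_\Delta$ are zero.
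\end{proof}

\section{Concluding remarks}

\subsection*{Amoebas, coamoebas and hyperbolic volume}
Up to linear changes of coordinates, $\Omega_{\pi/2}$ is the interior of the
amoeba of a line and $\Omega_0$ is one triangle of its coamoeba. By
Lemma~\ref{lemMono}, all $\Omega_\vartheta$ are injective projections of the same
half of the logarithmic curve. With the Rogers dilogarithm
$R=\Li_2-\frac12Z_1Z_2$, the first two terms of~\eqref{eqf} can be written as
\[
 \cos2\vartheta\,\sum_k\Lob(\alpha_k)-\sin2\vartheta\,\re R
 -\sin^2\vartheta\,\im(\overline{Z_1}Z_2).
\]
The first sum is the volume of the ideal tetrahedron of shape $\zeta$. The real
part of $R$ is the term which accompanies the volume in formulas for the
Chern--Simons invariant~\cite{Ne}. It drops out exactly in the two classical
cases.

\subsection*{Open questions}
The sign condition in Theorem~\ref{theoMax} is necessary and sufficient for a
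single triangle with $B=\emptyset$ and for the lattice parts considered there. For a general
triangulation we have only proved that it is sufficient. Theorem~\ref{theoG}
decides solvability by concave maximization, but it does not describe the
solvable boundary data by explicit inequalities. Finally, we have not determined
for which periodic triangulations Theorem~\ref{theoEntire} remains true at
$\vartheta=\pi/2$.

\begin{thebibliography}{99}

\bibitem{BPS} A.~I. Bobenko, U.~Pinkall, and B.~A. Springborn, \emph{Discrete
conformal maps and ideal hyperbolic polyhedra}, Geom. Topol. \textbf{19} (2015),
2155--2215.

\bibitem{BS} A.~I. Bobenko and B.~A. Springborn, \emph{Variational principles for
circle patterns and Koebe's theorem}, Trans. Amer. Math. Soc. \textbf{356}
(2004), 659--689.

\bibitem{BE} H.~Brezis and I.~Ekeland, \emph{Un principe variationnel associ\'e
\`a certaines \'equations paraboliques. Le cas ind\'ependant du temps}, C. R.
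Acad. Sci. Paris S\'er. A \textbf{282} (1976), 971--974.

\bibitem{Bu} U.~B\"ucking, \emph{Conformally symmetric triangular lattices and
discrete $\vartheta$-conformal maps}, arXiv:1808.08064.

\bibitem{CdV} Y.~Colin de Verdi\`ere, \emph{Un principe variationnel pour les
empilements de cercles}, Invent. Math. \textbf{104} (1991), 655--669.

\bibitem{Gh} N.~Ghoussoub, \emph{Anti-selfdual Lagrangians: Variational
resolutions of non self-adjoint equations and dissipative evolutions},
arXiv:math/0503571.

\bibitem{GLSW} X.~Gu, F.~Luo, J.~Sun, and T.~Wu, \emph{A discrete uniformization
theorem for polyhedral surfaces}, J. Differential Geom. \textbf{109} (2018),
223--256.

\bibitem{HZ1} B.~Hua and P.~Zhou, \emph{Proof of Doyle's conjecture on circle
packings}, arXiv:2612.20817.

\bibitem{HZ2} B.~Hua and P.~Zhou, \emph{Rigidity of flat vertex-scaling metric on
hexagonal triangulation}, arXiv:2612.33836.

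\bibitem{Luo} F.~Luo, \emph{Combinatorial Yamabe flow on surfaces}, Commun.
Contemp. Math. \textbf{6} (2004), 765--780.

\bibitem{LSW} F.~Luo, J.~Sun, and T.~Wu, \emph{Discrete conformal geometry of
polyhedral surfaces and its convergence}, Geom. Topol. \textbf{26} (2022),
937--987.

\bibitem{Ne} W.~D. Neumann, \emph{Extended Bloch group and the
Cheeger--Chern--Simons class}, Geom. Topol. \textbf{8} (2004), 413--474.

\bibitem{Ri} I.~Rivin, \emph{Euclidean structures on simplicial surfaces and
hyperbolic volume}, Ann. of Math. \textbf{139} (1994), 553--580.

\bibitem{Ro} R.~T. Rockafellar, \emph{Convex analysis}, Princeton University
Press, 1970.

\bibitem{Sch} O.~Schramm, \emph{Circle patterns with the combinatorics of the
square grid}, Duke Math. J. \textbf{86} (1997), 347--389.

\bibitem{WGS} T.~Wu, X.~Gu, and J.~Sun, \emph{Rigidity of infinite hexagonal
triangulation of the plane}, Trans. Amer. Math. Soc. \textbf{367} (2015),
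6539--6555.

\end{thebibliography}

\end{document}
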